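\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\sminus}{\smallsetminus}
\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Hyp}[Thm]{Hypotheses}
\newtheorem{Thmm}{Theorem}
\renewcommand{\theThmm}{\Alph{Thmm}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}

\title[Simple modules realizable in fusion systems]{The simple modules realizable in fusion systems at the primes $2$ and $3$}
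\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p=2$ or $3$, let $\Gamma$ be any finite group, and let $A$ be a faithful
simple $\F_p\Gamma$-module. We determine the possibilities for $A$ when it is a
self-centralizing, weakly closed, nonnormal subgroup of a saturated fusion
system, with automizer $\Gamma$. Up to wreath products and normalizers, the
modules which occur are the simple modules arising as unipotent radicals in
groups of Lie type in characteristic $p$, and a short explicit list of others.
When $p=2$, all of them occur in finite simple groups. When $p=3$, so do all
except possibly a $6$-dimensional module for $2PSL_3(4)$, which is realized by
exotic fusion systems.
\end{abstract}

\maketitle

Let $p$ be a prime, let $A$ be a finite abelian $p$-group, and let $\Gamma$ be a
subgroup of $\Aut(A)$. In the terminology of Oliver \cite{O}, a saturated fusion
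system $\calf$ over a finite $p$-group $S\ge A$ \emph{realizes} the pair
$(\Gamma,A)$ if $C_S(A)=A$, $\Aut_\calf(A)=\Gamma$, and $A$ is not normal in
$\calf$. The pair is then called \emph{fusion realizable}.

Asking which pairs are realizable is one way to search for exotic fusion systems.
At odd primes, many exotic systems have been found by starting from a suitable
module \cite{COS,GPSvB}. At the prime $2$, Solomon has conjectured that the
Benson--Solomon systems are the only simple exotic ones. A realizable module not
seen in any finite group would be an obvious place to look for a counterexample.

Earlier work on this question restricts either $\Gamma$ or its Sylow subgroups.
These have order $p$ in \cite{COS}, and act on $A$ as in a polynomial
representation of $SL_2(q)$ in \cite{GPSvB}. In \cite{O}, the group $\Gamma$ is
essentially a Mathieu group. Here we allow $\Gamma$ to be an arbitrary finite
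group, and work at the primes $2$ and $3$, which are the main cases in \cite{O}.

\begin{Thmm}[Theorem \ref{t:main} and Proposition \ref{p:examples}]\label{ThA}
Let $p=2$ or $3$, let $\Gamma$ be a finite group, and let $A$ be a faithful simple
$\F_p\Gamma$-module. Assume that $(\Gamma,A)$ is realized by a saturated fusion
system in which $A$ is weakly closed. Then there are decompositions
\[ A=V_1\oplus\dots\oplus V_s \qquad\text{and}\qquad
K_1\times\dots\times K_s\nsg\Gamma \]
such that $K_i$ normalizes $V_i$ and centralizes $V_j$ for $j\ne i$, the group
$\Gamma$ permutes the pairs $(K_i,V_i)$ transitively, and $(K_1,V_1)$ is one of the
pairs $(K,V)$ in Table \ref{tbl}.

Conversely, every pair in the table occurs in this way with $s=1$. Except in the
last row, it occurs in the fusion system of the finite simple group named in the
last column.
\end{Thmm}

\begin{table}[ht]
\[ \renewcommand{\arraystretch}{1.15}
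\begin{array}{c|lll}
p & K & V & \text{occurs in}\\\hline
2,3 & SL_\ell(r)\circ SL_n(r)\ (\ell\ge1,\ n\ge2) & \F_r^\ell\otimes\F_r^n & PSL_{\ell+n}(r)\\
2,3 & SL_n(r)\ (n\ge5) & \Lambda^2(\F_r^n) & P\Omega^+_{2n}(r)\\
3 & SL_n(r)\ (n\ge3) & S^2(\F_r^n) & PSp_{2n}(r)\\
2,3 & SL_n(r^2)\ (n\ge3) & \text{hermitian matrices} & PSU_{2n}(r)\\
2,3 & \Omega_n^\varepsilon(r)\ (n\ge3,\ n\text{ even if }p=2) & \F_r^n & P\Omega^\varepsilon_{n+2}(r)\\
2,3 & \Spin_{10}^+(r) & \F_r^{16} & E_6(r)\\
2,3 & E_6(r) & \F_r^{27} & E_7(r)\\\hline
2 & A_n\ (n\ge5) & \text{heart of }\F_2^n & P\Omega_n(3)\\
2 & A_7 & \F_2^4 & M_{23}\\
2 & 3A_6 & \F_4^3 & M_{24}\\
2 & M_{22} & \text{Todd, Golay} & Fi_{22},\ Co_2\\
2 & M_{23} & \text{Todd} & Fi_{23}\\
2 & M_{24} & \text{Todd, Golay} & J_4,\ Co_1\\\hline
3 & A_n\ (n\ge5) & \text{heart of }\F_3^n & PSL_n(4)\\
3 & (C_2\wr\Sigma_n)'\ (n\ge3) & \F_3^n & Sp_{2n}(4)\\
3 & Sp_6(2)=W(E_7)' & \F_3^7 & E_7(4)\\
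3 & 2\Omega_8^+(2)=W(E_8)' & \F_3^8 & E_8(4)\\
3 & M_{11} & \F_3^5\ \text{(two modules)} & Suz,\ Co_3\\
3 & 2M_{12} & \F_3^6 & Co_1\\
3 & 2PSL_3(4) & \F_3^6 & \text{exotic systems}
\end{array} \]
\caption{Here $r$ is a power of $p$, and $K$ is the image in $GL(V)$ of the group
named. Modules which differ by an automorphism of $K$ are identified. In the first
row, a factor $SL_2(2)$ is to be replaced by its subgroup of order $3$, and
$(\ell,n,r)=(2,2,2)$ is omitted. In the fifth row, $\Omega_4^+(r)$ is omitted. The
heart is the nontrivial composition factor of the permutation module.}
\label{tbl}
\end{table}

In particular, \emph{when $p=2$, saturated fusion systems give exactly the same
pairs $(K,V)$ as finite groups do}. This is what Solomon's conjecture would lead
one to expect. When $p=3$, the one module for which we give no finite group is the
one found by Henke and Shpectorov (see \cite{GPSvB}).

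The hypothesis of weak closure holds automatically unless $A$ is an FF-module for
$\Gamma$, by \cite[Proposition 2.2(a)]{O}. This gives the next theorem, which for
simple modules at these primes extends \cite[Theorem A]{O} from the Mathieu groups
to all quasisimple groups.

\begin{Thmm}[Corollary \ref{c:qs}]\label{ThB}
Let $p=2$ or $3$, and let $(\Gamma,A)$ be fusion realizable, where $A$ is an
elementary abelian $p$-group. Assume that $\Gamma$ has a quasisimple normal subgroup
$K$ which acts irreducibly on $A$. Then either $(K,A)$ is in Table \ref{tbl}, or
$A$ is a natural module for $Sp_{2n}(r)$ or $SU_n(r)$, the spin module for
$\Spin_7(r)$, or (if $p=2$) the $6$-dimensional module for $G_2(r)'$.
\end{Thmm}

The extra modules in Theorem \ref{ThB} cannot all be dropped, as the subgroup
$2^6{:}Sp_6(2)$ of $Fi_{22}$ shows, and we do not decide which of them occur. Nor do
we classify the fusion systems in Theorem \ref{ThA}, or determine which groups
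between $K$ and its normalizer in $GL(V)$ are realized.

The proof starts with a subgroup $U\nleq A$ which is $\calf$-conjugate into $A$ and
has $|U\cap A|$ as large as possible. This type of choice is made in \cite{O}, and
goes back to Goldschmidt \cite{Go}. As in Timmesfeld's work on weakly closed
TI-subgroups \cite{Ti}, it leads to a group of Lie rank one. From it we get a
subgroup $B\le\Gamma$ which acts nearly quadratically on $A$, and an element
$h\in\Gamma$ which plays the role of a coroot. The results on small modules in
\cite{MS1,MS2,GM1,GM2,GLM}, which depend on the classification of finite simple
groups, then give a list of candidates. All but one of the unwanted candidates are
self-dual. Most of these are removed by comparing $h$ with the invariant form. The
natural modules for symplectic groups need further arguments in $\calf$.

The closest result we know in group theory is the Local Structure Theorem of
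Meierfrankenfeld, Stellmacher, and Stroth \cite{MSS}. Nearly quadratic action is
used there in a similar way, and leads to a similar list. That theorem assumes the
existence of a large $p$-subgroup, as does its ongoing translation to fusion
systems (see \cite{HS}). We make no such assumption.

Section \ref{s:back} contains background material, and $B$ and $h$ are constructed
in Section \ref{s:roots}. We reduce to quasisimple groups in Section \ref{s:red},
study self-dual modules in Section \ref{s:dual} and symplectic groups in Section
\ref{s:sp}, and prove the two theorems in Section \ref{s:proofs}. The results on
small modules which we quote are stated in Appendix \ref{s:app}.

\bigskip
\noindent\textbf{Notation and terminology:} Homomorphisms are composed from right
to left, and $X^\#=X\sminus\{1\}$. Elementary abelian groups are written additively
when regarded as modules. In that case $[a,b]=b(a)-a$ and $[a,b,b']=[[a,b],b']$, and
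$[a,B]$ is the subgroup generated by the $[a,b]$ for $b\in B$. A group $B$ is
\emph{quadratic} on $V$ if $[V,B,B]=0$.

\section{Background definitions and results}\label{s:back}

We refer to \cite{AKO} and \cite[\S\,1]{O} for the basic properties of fusion
systems. In this section, $\calf$ is a saturated fusion system over $S$, and $A\le S$
is abelian and weakly closed in $\calf$. We call a subgroup of $S$ \emph{fused} if
it is $\calf$-conjugate to a subgroup of $A$.

\begin{Lem}[{\cite[Proposition 1.4, Lemmas 1.5 and 1.8]{O}}]\label{l:basic}
If $A$ is strongly closed in $\calf$, then $A\nsg\calf$. If $X\le S$ is fused, then
there is $\varphi\in\Hom_\calf(N_S(X),S)$ such that $\varphi(X)$ is fully normalized
and contained in $A$.
\end{Lem}

For $N\le S$, let $\mathscr A(N)$ be the set of subgroups
$\varphi^{-1}\Aut_A(\varphi(N))\varphi\le\Aut_\calf(N)$, for all
$\varphi\in\Hom_\calf(N,S)$ such that $A$ normalizes $\varphi(N)$. This set is
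invariant under conjugation in $\Aut_\calf(N)$.

\begin{Lem}\label{l:wc}
Two members of $\mathscr A(N)$ which generate a $p$-group are equal. Hence for each
$X\le\Aut_\calf(N)$, the members of $\mathscr A(N)$ contained in $X$ are conjugate in
$X$, and are weakly closed in the Sylow $p$-subgroups of $X$ which contain them.
\end{Lem}

\begin{proof}
Let $X_1$ and $X_2$ be the two members, defined by $\varphi_1$ and $\varphi_2$. By the
Sylow axiom, there is $\psi\in\Hom_\calf(N,S)$ such that $\psi(N)$ is fully normalized
and $\psi\gen{X_1,X_2}\psi^{-1}\le\Aut_S(\psi(N))$. By the extension axiom,
$\psi\varphi_i^{-1}$ extends to $A\varphi_i(N)$, and the extension sends $A$ to $A$. So
$\psi X_i\psi^{-1}=\Aut_A(\psi(N))$ for $i=1,2$. The rest follows from Sylow's theorem.
\end{proof}

A \emph{partial spread} in an elementary abelian $p$-group $E$ is a set of subgroups
of order $|E|^{1/2}$, any two of which are complementary. An \emph{elation} with axis
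$X$ is an automorphism of $E$ which permutes the members of the partial spread, and
centralizes the member $X$ and the quotient $E/X$. A nontrivial elation normalizes
no member other than its axis.

\begin{Thm}[{Hering, Ostrom \cite{He,Os1,Os2}; see \cite[\S\,35]{Lu}}]\label{t:HO}
Let $L$ be generated by nontrivial elations of a finite partial spread in $E$, not
all with the same axis. Then one of the following holds:
\begin{enuma}
\item $L\cong SL_2(p^k)$, and $E$ is a direct sum of natural modules;
\item $p=2$ and $L\cong Sz(2^k)$ for some odd $k\ge3$;
\item $p=3$, $L\cong SL_2(5)$, and the central involution inverts $E$; or
\item $p=2$ and $|L|$ is twice an odd number.
\end{enuma}
\end{Thm}

\section{Roots in a fusion system}\label{s:roots}

The following hypotheses are in force through the end of Section \ref{s:sp}.

\begin{Hyp}\label{h:1}
Assume $p=2$ or $3$. Let $\calf$ be a saturated fusion system over $S$, and let
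$A\le S$ be an elementary abelian subgroup which is weakly closed and not normal in
$\calf$, with $C_S(A)=A$. Set $\Gamma=\Aut_\calf(A)$.
\end{Hyp}

By Lemma \ref{l:basic}, there are fused subgroups not contained in $A$.

\begin{Defi}
Let $m$ be the largest value of $|U\cap A|$ for fused subgroups $U\nleq A$. A
\emph{root} is a fused subgroup $U\nleq A$ with $|U\cap A|=m$ which has the largest
possible order subject to these conditions. For a root $U$, set
\[ Z=U\cap A,\quad H=N_A(U),\quad Q=UH,\quad Y=N_A(Q),\quad q=|Y/H|, \]
and set $B=\Aut_U(A)\cong U/Z$.
\end{Defi}

\begin{Lem}\label{l:root}
Let $U$ be a root.
\begin{enuma}
\item Let $X$ be fused. If $|X\cap A|>m$, then $X\le A$. If $|X\cap U|>m$, then $X\le U$.
\item We have $Z<H<Y$ and $[Z,B]=0$, and $C_{A/Z}(b)=H/Z$ for each $b\in B^\#$. For
each $y\in Y\sminus H$, the map $b\mapsto[y,b]+Z$ is an isomorphism $B\to H/Z$. Also,
$q\le|B|$.
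\item If $\varphi\in\Hom_\calf(N_S(U),S)$ and $\varphi(U)\le A$, then $\varphi(H)$ is a
root, with $\varphi(H)\cap A=\varphi(Z)$ and $N_A(\varphi(H))=\varphi(U)$.
\item If $\gamma\in\Gamma$ and $\gamma B\gamma^{-1}\le\Aut_S(A)$, then $\gamma$ extends to
a morphism in $\calf$ defined on $UA$, and this sends $U$ to a root.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} The first statement holds by the definition of $m$. For the second,
apply Lemma \ref{l:basic} to $X\cap U$. The resulting morphism is defined on $X$ and
on $U$, and sends both into $A$ by the first statement. So $\gen{X,U}$ is fused, and
is equal to $U$ by maximality.

\textbf{(b,c)} Clearly $[Z,U]=1$ and $[H,U]\le Z$. If $u\in U\sminus Z$, $a\in A$, and
$[a,u]\in Z$, then $aUa^{-1}\ge Z\gen u$, and so $a\in H$ by (a). Thus
$C_{A/Z}(b)=H/Z$ for $b\in B^\#$. Since $|Z|<|U|\le|A|$, this shows that $H>Z$.

Let $\varphi$ be as in (c); it exists by Lemma \ref{l:basic}. Then $\varphi^{-1}(A)$ is
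fused and contains $U$, so $\varphi^{-1}(A)=U$. Hence $\varphi(H)\cap A=\varphi(Z)$ and
$\varphi(H)\nleq A$. It follows that $|H|\le|U|$, and that $H\ne A$ since $A$ is weakly
closed. So $Y/H=C_{A/H}(B)\ne0$.

For $y\in Y\sminus H$, the map $b\mapsto[y,b]+Z$ is a homomorphism since $B$ centralizes
$H/Z$, and is injective by the first paragraph. So $|U|=|H|$, the map is bijective,
and $\varphi(H)$ is a root. Its normalizer in $A$ contains $\varphi(U)$ and has the same
order. Finally, $y\mapsto[y,b]+Z$ embeds $Y/H$ in $H/Z$ when $b\ne1$.

\textbf{(d)} This follows from the extension axiom, since $A$ is weakly closed.
\end{proof}

By Lemma \ref{l:basic} applied to $H$, there is a root for which $H$ is fully
normalized. \emph{We fix such a root $U$ from now on.} Note that $\Aut_S(A)$ then
contains a Sylow $p$-subgroup of $N_\Gamma(H)$. Otherwise, some $\Gamma$-conjugate of
$H$ would have a larger normalizer in $S$.

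\begin{Lem}\label{l:ext}
If $H\le N\le N_S(H)$ and $\alpha\in\Aut_\calf(N)$ normalizes $H$, then $\alpha$ extends
to an element of $\Aut_\calf(AN)$.
\end{Lem}

\begin{proof}
The fusion system $N_\calf(H)$ is saturated \cite[Theorem I.5.5]{AKO}. Since $|H|>m$,
every fused subgroup containing $H$ lies in $A$. So $A$ is strongly closed in
$N_\calf(H)$, and hence is normal in it.
\end{proof}

Fix $\varphi$ as in Lemma \ref{l:root}(c), set $Y^*=N_A(\varphi(Q))$, and define
\[ L=\gen{\Aut_Y(Q),\ \varphi^{-1}\Aut_{Y^*}(\varphi(Q))\varphi}\le\Aut_\calf(Q). \]

\begin{Prop}\label{p:torus}
The group $L$ centralizes $Z$, and $U$ is an $L$-conjugate of $H$. There is $\eta\in L$,
normalizing $H$ and $U$, with the following properties. Let $h\in\Gamma$ be the
restriction to $A$ of any morphism in $\calf$ which extends $\eta$ and is defined on
$AQ$.
\begin{enuma}
\item $h$ centralizes $Z$ and normalizes $H$, $Y$, and $B$.
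\item The group induced by $\gen h$ on $H/Z$ has order $q-1$ and acts freely on the
nonzero elements.
\item $h$ acts irreducibly on $Y/H$, and nontrivially if $q>3$. If $q=3$, then $h$
inverts $B$.
\item If $|B|=q$, then $Y/H$, $B$, and $H/Z$ can be identified with $\F_q$ in such a way
that the commutator map $Y/H\times B\to H/Z$ is multiplication, and $h$ acts on these
groups as $\lambda^2$, $\lambda^{-1}$, and $\lambda$, respectively, for a generator
$\lambda$ of $\F_q^\times$.
\end{enuma}
\end{Prop}

\begin{proof}
The first generating subgroup of $L$ centralizes $H$ and $Q/H$, and the second
centralizes $U$ and $Q/U$. So $L$ centralizes $Z$. Let $\overline L$ be the group it
induces on $Q/Z=H/Z\oplus U/Z$. By Lemma \ref{l:root}(a), the
$\overline L$-conjugates of $H/Z$ and $U/Z$ form a partial spread. The two generating
subgroups induce nontrivial groups of elations, with axes $H/Z$ and $U/Z$. The first
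of these, $\overline Y$, is isomorphic to $Y/H$. By counting fixed points modulo $p$,
we see that the orbit of $H/Z$ has length prime to $p$ and contains $U/Z$.

By Lemma \ref{l:ext}, the stabilizer $\overline L_H$ of $H/Z$ normalizes $\overline Y$.
We now apply Theorem \ref{t:HO}. In its cases (c) and (d), we have $q=p$. We let
$\eta$ induce the central involution in case (c), and set $\eta=1$ in case (d).

In cases (a) and (b), $\overline Y$ lies in a unique Sylow $p$-subgroup $T$ of
$\overline L$. Then $T\le\overline L_H\le N_{\overline L}(T)$. Since $T$ fixes only one
member of the partial spread, $\overline L_H=N_{\overline L}(T)$. As $\overline Y$ is
elementary abelian and normal in this group, $\overline Y=T$ in case (a) and
$\overline Y=Z(T)$ in case (b). Thus $\overline L\cong SL_2(q)$ or $Sz(q)$. The stabilizer
of $H/Z$ and $U/Z$ is a split torus of order $q-1$, and we let $\eta$ induce a
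generator.

The element $h$ exists by Lemma \ref{l:ext}, and acts on $Y/H$ as $\eta$ acts on
$\overline Y$. So (a) and (c) hold, and (b) holds except possibly when
$\overline L\cong Sz(q)$. In that case, each nontrivial element of the torus is a
product $xx'$ of involutions which are elations with different axes. If $xx'$ fixes
$v$, then $[v,x]=[v,x']$ lies in both axes and so is zero. Then $v$ lies in both axes,
and $v=0$.

Finally, if $|B|=q$, then $|Q/Z|=q^2$ and the partial spread has at most $q+1$ members.
So $\overline L\cong SL_2(q)$ with its natural module, and (d) follows.
\end{proof}

We fix one such element $h$, and set $D=[A,B]+C_A(B)$.

\begin{Prop}\label{p:types}
One of the following holds.
\begin{enumerate}[\rm(I)]
\item $Y=A$ and $D=H$.
\item $p=3$, $|B|=q$, $C_A(B)=H$, and $D=Y<A$. Also, $A/Y$ can be identified with
$\F_q$ in such a way that $A/Y\times B\to Y/H$ is multiplication and $h$ acts on $A/Y$
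as $\lambda^3$.
\end{enumerate}
Case \textup{(I)} holds whenever $p=2$. In both cases, $|A/D|=q$,
$|A/C_A(B)|\le|B|^2$, $[A,B,B,B]=0$, and $[a,B]+C_A(B)=D$ for each $a\in A\sminus D$. If
$B$ is quadratic on $A$, then \textup{(I)} holds, $C_A(b)=H$ for each $b\in B^\#$, and
$|A/H|\le|B|$.
\end{Prop}

\begin{proof}
By Lemma \ref{l:root}(b), $C_A(b)\le H$ for $b\in B^\#$. If $p=2$, then
$[A,b]\le C_A(b)\le H$, so $Y=A$. If $Y=A$, then everything follows from Lemma
\ref{l:root}(b).

Now assume that $Y<A$, so $p=3$, and let $Y_2/Y=C_{A/Y}(B)\ne0$. For $a\in Y_2\sminus Y$,
the map $\mu_a\colon B\to Y/H$, $b\mapsto[a,b]+H$, is a nonzero homomorphism. Since $B$ is
abelian,
\[ [\mu_a(b),b']=[\mu_a(b'),b]\quad\text{in }H/Z. \]
If $\mu_a(b')=0$ for some $b'\ne1$, then $\mu_a(b)=0$ for all $b$ by Lemma
\ref{l:root}(b). So $\mu_a$ is injective, and $|B|=q$.

In the coordinates of Proposition \ref{p:torus}(d), the displayed identity says that
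$\mu_a$ is multiplication by a scalar. This embeds $Y_2/Y$ in $\F_q$, with $h$ acting as
$\lambda^3$. Since $\lambda^3$ generates $\F_q^\times$, the embedding is onto. For
$b\in B^\#$, we have $(b-1)^3=0$ and $|C_{A/Z}(b)|=q$. So $|A/Z|\le q^3$ and $A=Y_2$. Then
$H=(b-1)^2A+Z$ is centralized by $b$. The other statements follow.
\end{proof}

\section{Reduction to quasisimple groups}\label{s:red}

From here through the end of Section \ref{s:sp}, \emph{we assume that $A$ is a simple
$\F_p\Gamma$-module, and that the first conclusion of Theorem \ref{ThA} fails}. Let $G$
be the normal closure of $B$ in $\Gamma$. By Clifford's theorem, $A$ is a semisimple
$\F_pG$-module. Let $\mathscr S$ be the set of its simple submodules not centralized by
$B$.

\begin{Prop}\label{p:one}
The set $\mathscr S$ has exactly one member.
\end{Prop}

\begin{proof}
\textbf{Case 1:} Assume that $B$ is not quadratic. Write $A=\bigoplus A_i$ as a sum of
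simple $\F_pG$-modules, with $A_1\nleq D$. Whenever $A_i\nleq D$, Proposition
\ref{p:types} gives $D\le A_i+C_A(B)$, and hence $0\ne[A,B,B]=[D,B]\le A_i$. So for
$i\ne1$, we have $A_i\le D$ and $[A_i,B]\le A_i\cap A_1=0$. Thus $[A,B]\le A_1$ and
$\mathscr S=\{A_1\}$.

\textbf{Case 2:} Assume that $B$ is quadratic, so that $H=C_A(B)$, and that
$|\mathscr S|>1$. If a submodule $X$ satisfies $X+H=A$, then $B$ centralizes a
complement to $X$, and $X$ contains every member of $\mathscr S$. Since $h$ is irreducible
on $A/H$, it therefore normalizes no member of $\mathscr S$.

For $V\in\mathscr S$, this gives $V\cap Z\le V\cap h(V)=0$. Since $[V,B]$ covers $H/Z$,
\[ H=(V\cap H)\oplus Z\qquad\text{and}\qquad|V\cap H|=|B|. \]
Fix $V\in\mathscr S$ and set $A_0=V\oplus h(V)$. By comparing orders, there is
$0\ne z\in A_0\cap Z$. This element lies in no simple submodule, so it generates $A_0$.
Thus $A_0$ is $h$-invariant and $A_0+H=A$. So $\mathscr S$ is the set of simple submodules
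of $A_0$, and $q=|V/(V\cap H)|^2\ge4$.

Suppose that $h^i(V)=V$ for some $0<i<q-1$. By Proposition \ref{p:torus}(b), $h^i$ has no
nonzero fixed points in $V\cap H$ or in $h(V)\cap H$. This is impossible, since it fixes
$z$. So $|\mathscr S|\ge q-1\ge3$. Hence $V\cong h(V)$, and
\[ q-1\le|\mathscr S|=|\End_G(V)|+1\le|V/(V\cap H)|+1=\sqrt q+1. \]
Thus $q=4$, $\End_G(V)=\F_2$, and $V\cap H$ is a hyperplane in $V$. Also, $B$ induces all
transvections of $V$ with this axis, and $|B|\ge4$.

Now $A_0$ is a homogeneous component of $A$, and $B$ centralizes the sum $A'$ of the
others. Let $G_1$ be generated by the conjugates of $B$ which act nontrivially on $A_0$.
By McLaughlin's list of the irreducible groups generated by transvections over $\F_2$
\cite{Mc}, $G_1\cong SL(V)=SL_n(2)$, where $n\ge3$. Its normalizer in $GL(A_0)$ is
$SL_n(2)\times SL_2(2)$, acting on $A_0=V\otimes\F_2^2$.

The element $h$ permutes the three members of $\mathscr S$ cyclically. It centralizes
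$A'\cong H/(H\cap A_0)$, because $H=(H\cap A_0)+Z$. So $\Gamma$ contains the subgroup
$SL_n(2)\times C_3$ of this normalizer, acting trivially on $A'$. The
$\Gamma$-conjugates of this subgroup satisfy the conclusion of Theorem \ref{ThA},
contrary to assumption.
\end{proof}

\begin{Not}
Let $V$ be the member of $\mathscr S$. Then $A$ is the direct sum of the
$\Gamma$-conjugates of $V$, and we write $A=V\oplus A'$, where $A'$ is the sum of those
other than $V$. Let $G_1$ be generated by the conjugates of $B$ which act nontrivially on
$V$. This group is faithful and irreducible on $V$ and centralizes $A'$, and $G$ is the
direct product of its $\Gamma$-conjugates.

For $X\le A$, set $X_V=X\cap V$. Since $A'\le C_A(B)\le H$ and $H=Z+[Y,B]$, we can identify
$V/Y_V$, $Y_V/H_V$, and $H_V/Z_V$ with $A/Y$, $Y/H$, and $H/Z$. The element $h$ normalizes
$V$ and $G_1$.
\end{Not}

\begin{Prop}\label{p:qs}
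The group $G_1$ has a unique component $K$. The module $V$ is simple and self-dual as
an $\F_pK$-module, $B$ acts linearly over $k=\End_K(V)$, and $(K,V)$ is not in Table
\ref{tbl}. If $B$ is quadratic, then $V$ is the natural module for $K=G_1=Sp_{2n}(r)$,
where $n\ge2$ and $(n,r)\ne(2,2)$.
\end{Prop}

\begin{proof}
The conclusion of Theorem \ref{ThA} holds if a characteristic subgroup of $G_1$ is a
product of groups from Table \ref{tbl}, acting on summands of $V$ which are permuted
transitively by $G_1$. So this does not happen.

If $B$ is quadratic, then it is a strong offender on $V$ by Proposition \ref{p:types}.
In Theorem \ref{t:FF}(a), only the symplectic groups remain.

Otherwise, $B$ is nearly quadratic on $V$ by Proposition \ref{p:types}, and Theorem
\ref{t:NQ} applies. The only cases which remain are its case (e) and the group
$C_{13}\rtimes C_3$. In the latter case $|B|=q=3$, and $h$ inverts $B$. But no automorphism
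of $C_{13}\rtimes C_3$ inverts an element of order $3$.

In case (e), Theorem \ref{t:2F} applies, since $|V/C_V(B)|\le|B|^2$. It remains to exclude
the Golay module for $M_{23}$. There $B\le K$, and we choose a Sylow $2$-subgroup
$T\ge B$ of $K$. By Lemma \ref{l:root}(b), the triples $(b,B,Z_V)$ for $b\in B^\#$ all lie
in the set $\mathscr R_T(V)$ of \cite[Definition 2.3]{O}. That set is empty by
\cite[Proposition 3.2(a)]{O}.
\end{proof}

\section{Self-dual representations}\label{s:dual}

By Proposition \ref{p:qs}, there is a nondegenerate $K$-invariant form
$f\colon V\times V\to k$ which is symmetric, alternating, or hermitian. It is unique up to
a scalar. Let $k_0$ be the fixed field of the associated automorphism of $k$, so that
$k_0=k$ exactly when $f$ is bilinear. Every $k$-linear automorphism of $V$ which
normalizes $K$ multiplies $f$ by an element of $k_0^\times$. In particular, $B$ preserves
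$f$. Dimensions are taken over $k$.

Set $P=D_V^\perp=[V,B]\cap C_V(B)$, a subspace of order $q$.

\begin{Lem}\label{l:mult}
Assume that $C_A(B)=H$. Set $j=2$ if $B$ is quadratic, and $j=3$ in case \textup{(II)}. Then
$|B|=q$, $H=P\oplus Z$, $f$ is bilinear, and $h$ is $k$-linear and multiplies $f$ by
$c=\lambda^{j+1}$. Furthermore, either $|k|=q$, or $|k|=j$ and $q=j^2$.
\end{Lem}

\begin{proof}
If $B$ is quadratic, then $P=[V,B]$ covers $H/Z$, which has order $|B|\ge q$. In case (II),
$[V,B]=H_V^\perp$ has order $q^2$ and covers $Y/Z$. So in both cases, $|B|=q$ and
$H=P\oplus Z$.

We identify $P$ with $H/Z=\F_q$. The field $k$ acts on $V/Y_V$, $Y_V/H_V$, and $P$, and
commutes with the commutator maps between these groups. These maps are given by
multiplication in $\F_q$, so $k$ acts on each of the nonzero groups among them through one
and the same embedding $k\to\F_q$. The semilinear map $h$ thus commutes with $k$ on $P$,
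and hence is $k$-linear. Let $c\in k_0^\times$ be its multiplier.

Write $r_0=|k_0|$ and $q=r_0^e$. The form pairs $V/D_V$ with $P$, and $h$ acts on these as
$\lambda^j$ and $\lambda$. Comparing eigenvalues gives $c=\lambda^j\sigma(\lambda)$, for some
$\sigma\in\Aut(\F_q)$ which restricts on $k$ to the automorphism associated with $f$. Thus
$\sigma(\lambda)=\lambda^{r_0^i}$ for some $0\le i<e$. Since $c\in k_0$,
\[ 1+r_0+\dots+r_0^{e-1}\quad\text{divides}\quad j+r_0^i. \]
Now $r_0\ge j$, so this is impossible when $e\ge3$. When $e=2$, it forces $i=0$ and $r_0=j$.
So $\sigma$ is the identity in all cases, and the lemma follows.
\end{proof}

\begin{Lem}\label{l:small}
Assume that $B$ is not quadratic. Then $f$ is bilinear, and the following hold.
\begin{enuma}
\item If $p=2$, then $f$ is alternating, $|k|=q$, and $P=[V,B,B]\le Z$. Also,
$\dim[V,b]\le2$ for all $b\in B$, and $f(v,b(v))\ne0$ for some $b\in B$ and $v\in V$.
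\item If $p=3$, then $f$ is symmetric. Either some $b\in B$ has just one nontrivial Jordan
block on $V$ and this block has size $3$, or $k=\F_3$ and $\dim V=6$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{Case (I):} Set $P_0=[V,B,B]=[H,B]$, a nonzero subspace of $P\cap Z$. Since $h$
centralizes $P_0$, it is $k$-linear, and it acts on $V/P_0^\perp$ as its multiplier
$c\in k_0$. This is a nonzero quotient of the $k$-space $V/H_V$, on which $h$ acts
irreducibly over $\F_p$. Hence $P_0=P$, and $k=k_0$ has order $q$. So $H_V=P^\perp$ is a
hyperplane, $[H_V,B]=P$ is $1$-dimensional, and $\dim[V,b]\le2$ for each $b\in B$.

Fix $a\in V\sminus H_V$. The map $(b,b')\mapsto[a,b,b']\in P$ is symmetric, biadditive, and
nonzero. If $p=3$, it follows that $[a,b,b]\ne0$ for some $b$. This element has a single
nontrivial Jordan block, of size $3$, and so $f$ is not alternating.

If $p=2$, then $f$ is alternating since $V$ is simple and nontrivial. Choose $b$ and $b'$
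with $[a,b,b']\ne0$. Then
\[ f(a,bb'(a))+f(a,b(a))+f(a,b'(a))=f(a,[a,b,b'])\ne0, \]
so one of the terms on the left is nonzero.

\textbf{Case (II):} We apply Lemma \ref{l:mult}. If $|k|=q$, then each $b\in B^\#$ has
$\dim[V,b]=2$ and $[V,b,b]\ne0$, and we finish as before.

Otherwise $k=\F_3$, $q=9$, and $c=\lambda^4=-1$. The space $H_V/P\cong Z_V$ is nondegenerate
and is centralized by $h$, so it is zero. Thus $\dim V=6$. On the nondegenerate plane
$P^\perp/P=Y_V/H_V$, the element $h$ has determinant $\lambda^2\lambda^6=1\ne c$. So $f$ is
not alternating.
\end{proof}

\begin{Prop}\label{p:sp}
The module $V$ is the natural module for $K=Sp_{2n}(r)$, where $n\ge2$ and $(n,r)\ne(2,2)$,
and $B\le K$. If $B$ is not quadratic, then $p=2$.
\end{Prop}

\begin{proof}
By Proposition \ref{p:qs}, we can assume that $B$ is not quadratic. By Lemma
\ref{l:small}, one of cases (a)--(e) of Theorem \ref{t:2F} holds, and we must exclude
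(b)--(e). When $p=3$, none of these modules has dimension $6$, so $B$ contains an element
with a single nontrivial Jordan block, of size $3$.

Case (b) is impossible, since elementary abelian $2$-subgroups of $Sz(r)$ are quadratic on
the natural module.

In case (e), if $p=3$, then $B\le K$. If $p=2$, then $B$ is not cyclic, and so
$B\cap K\ne1$. Either way, this contradicts Lemma \ref{l:small}.

In case (d), let $b$ be the element given by Lemma \ref{l:small}. On the half-spin module
$V$, it has Jordan type $(3,1^5)$ if $p=3$, and is an involution of type $c_2$ if $p=2$.
By triality, it acts on the natural module for $\Omega_8^+(r)$ with four Jordan blocks of
size $2$, and with totally singular fixed space (type $a_4$ if $p=2$). No such element
lies in $\Omega_7(r)$, which fixes a nonsingular vector, nor in $\Omega_8^-(\sqrt r)$, where
the Witt index is $3$. When $p=2$, none lies in $A_9$, since each involution of $A_9$ fixes
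a nonsingular vector $e_i+e_j$. This excludes (d).

In case (c) with $p=3$, the sum of $V$ and a trivial module is the restriction of the spin
module for $\Spin_7(r)$, and the same argument applies. If $p=2$, then $G_2(r)$ has two
classes of involutions. For long root elements $x$, we have $f(v,x(v))=0$ for all $v$, and
for short root elements $\dim[V,x]=3$. This again contradicts Lemma \ref{l:small}(a).
\end{proof}

\section{Representations of symplectic groups}\label{s:sp}

The group $Sp_{2n}(2^e)$ contains orthogonal groups, which do occur in Table \ref{tbl}. So
it contains subgroups which behave like $B$, and to exclude it we must compare different
roots inside $\calf$.

\begin{Prop}\label{p:spq}
The group $B$ is not quadratic.
\end{Prop}

\begin{proof}
Assume otherwise. Then $P=[A,B]$, $H_V=P^\perp$, and Lemma \ref{l:mult} applies with $j=2$.
If $P=P^\perp$, then $q=r^n$, which forces $(n,r)=(2,2)$. So $P<P^\perp$. Since $h$
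centralizes the nondegenerate space $P^\perp/P$, we have $\lambda^3=c=1$, and hence $p=2$.

The group $Q$ is elementary abelian, and $[Q,A]=P$. Let $\mathscr H$ be the set of fused
subgroups of $Q$ of order $|H|$. We claim that
\begin{equation}\label{e:Z}
\text{every member of $\mathscr H$ contains $Z$.}
\end{equation}
If $H\ne X\in\mathscr H$, then $|X\cap H|\ge|H|^2/|Q|=m$. So $X$ is a root, $XH=Q$, and $X$ has
the same groups $B$ and $H$ as $U$. By Lemma \ref{l:root}(b), $H=(X\cap A)+P$, and so
$X\cap P=0$. Thus $H$ is the only member of $\mathscr H$ which meets $P$ nontrivially.

The two generating subgroups of $L$ lie in $\mathscr A(Q)$, so they are conjugate in $L$ by
Lemma \ref{l:wc}. Hence $|[Q,L]|\le q^2$. The subgroup $H$ has at least $q+1$ conjugates
under $L$, namely $H$ and the $A$-conjugates of $U$. The corresponding conjugates of $P$
intersect trivially in pairs. So $[Q,L]$ has order $q^2$ and is their union. Each
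$X\in\mathscr H$ has index $q$ in $Q$, and therefore meets one of these conjugates of $P$
nontrivially. Since $L$ permutes $\mathscr H$, it follows that $X$ is an $L$-conjugate of
$H$. This proves \eqref{e:Z}.

Since $C_A(b)=H$ for $b\in B^\#$, every involution in $UA\sminus A$ lies in $Q$. Each
$\gamma\in N_\Gamma(B)$ extends to an automorphism of $UA$ in $\calf$, which therefore sends
$U$ to a member of $\mathscr H$. So $\gamma(Z)=Z$ by \eqref{e:Z}.

The group $R=O_2(N_K(P))$ centralizes $B$, and hence $[Z,R]\le Z\cap P=0$. So $R$
centralizes $H=P\oplus Z$. This is false, since $P<P^\perp$.
\end{proof}

\begin{Prop}\label{p:spn}
The group $B$ is quadratic.
\end{Prop}

\begin{proof}
Assume otherwise. By Proposition \ref{p:sp} and Lemma \ref{l:small}, we have $p=2$, $q=r$,
$H=P^\perp\oplus A'$, and $P=[H,B]=kv\le Z$ for some $v\in V$. Set $W=P^\perp/P$, and fix
$a\in V$ with $f(a,v)=1$. Let $R=O_2(N_K(P))$, an elementary abelian group. The map
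\[ \pi\colon R\to W,\qquad \pi(x)=[a,x]+P, \]
is onto, and its kernel $R_0$ is the group of transvections with center $P$. For
$y\in P^\perp$ and $x\in R$, we have $[y,x]=f(y,\pi(x))v$.

We have $B\le R$, and $B\cap R_0=1$ by Lemma \ref{l:root}(b). Set $W_0=\pi(B)$. Then $C_A(B)$
has index $|kW_0|$ in $H$ and contains $Z$, which has index $|B|=|W_0|$. So $W_0$ is a
$k$-subspace and $Z=C_A(B)$. Since $H=Z+[A,B]$, the subspace $W_0$ is nondegenerate.

The group $R$ is subnormal in $N_\Gamma(H)$, so $R\le\Aut_S(A)$. By Lemma \ref{l:root}(d),
each $N_K(P)$-conjugate of $B$ belongs to a root with the same subgroup $H$. We write
$Z_i$, $Q_i$ for the groups attached to such a root $U_i$. If $x\in R\sminus R_0$, then
$C_A(x)\le H$, and therefore
\begin{equation}\label{e:coset}
\text{any two involutions of $S$ which induce $x$ on $A$ lie in the same coset of $H$.}
\end{equation}

\smallskip
\textbf{Step 1:} Let $N$ be generated by some of the groups $Q_i$, and assume that
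$[N,N]\le Z_i$ for each of them. We show that the groups $L$ for these roots extend to $N$.

First, $N$ normalizes $U_i$, so $N\cap A=H$. Also, $[A,N]\le H$. Choose $\varphi_i$ for $U_i$ as
in Lemma \ref{l:root}(c). Then $\varphi_i(N)$ centralizes $\varphi_i(Q_i)/\varphi_i(Z_i)$. Hence
for $x\in\varphi_i(N)$ and $y\in A$, the elements $y$ and $xyx^{-1}$ have the same commutators
with the root $\varphi_i(H)$, modulo $\varphi_i(Z_i)$. By Lemma \ref{l:root}(b,c), this gives
$[A,\varphi_i(N)]\le\varphi_i(U_i)$. We can therefore define
\[ X_0=\Aut_A(N)\qquad\text{and}\qquad X_i=\varphi_i^{-1}\Aut_A(\varphi_i(N))\varphi_i, \]
both in $\mathscr A(N)$. The group $\gen{X_0,X_i}$ centralizes $Z_i$ and $N/Q_i$, and induces on
$Q_i$ the group $L$ for $U_i$.

\smallskip
\textbf{Step 2:} We show that $r=2$, and construct a group $N$ as in Step 1 together with a
subgroup $Z_N\le Z(N)\cap\bigcap_iZ_i$, with these properties:
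\begin{equation}\label{e:N}
\begin{gathered}
P\le[N,N]\le Z_N,\qquad R_0\le\Aut_N(A),\qquad W_N=\pi(\Aut_N(A))\text{ is nondegenerate,}\\
\text{and $W_N$ maps isomorphically onto $H/Z_N$.}
\end{gathered}
\end{equation}
Regard $Sp(W_0)$ as a subgroup of a Levi complement in $N_K(P)$. It normalizes $Z$ and
$R_1=\pi^{-1}(W_0)=B\times R_0$.

Assume first that $Sp(W_0)$ does not normalize $B$. Then there is a root $U'$ with the same $Z$
and $H$ as $U$, whose group $B'\le R_1$ is different from $B$. Set $Q'=U'H$. Since $|B|\ge r^2$,
we have $B\cap B'\ne1$. By \eqref{e:coset}, some $u\in U\sminus Z$ lies in $Q'$. So $U'$
normalizes $Z\gen u$, and hence normalizes $U$ by Lemma \ref{l:root}(a). As $R$ is abelian,
$[U,U']\le U\cap A=Z$. Thus $N=QU'$ satisfies $[N,N]\le Z$.

By Step 1, $\eta$ extends to an element of $\Aut_\calf(N)$ which centralizes $N/Q$. By Lemma
\ref{l:ext}, we can therefore choose $h$ so that it centralizes $BB'/B$. Since $h$ normalizes
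$R_0$, it centralizes some $1\ne x\in BB'\cap R_0$. Since it also centralizes $P$, we get
$[h(a),x]=[a,x]$, and so $h(a)\in a+H$. By Proposition \ref{p:torus}(c), this forces $r=2$. Now
\eqref{e:N} holds with $Z_N=Z$.

Assume next that $Sp(W_0)$ normalizes $B$. The group $R_1$ is the orthogonal module of dimension
$\dim W_0+1$ for $Sp(W_0)$, and is indecomposable unless $|W_0|=4$. So $r=2$, $\dim W_0=2$, and
$n\ge3$.

For $0\ne w\in W$, let $b_w\in R$ be the product of the two transvections whose centers are the
two preimages of $w$ in $P^\perp$. Then $\pi(b_w)=w$. For $w\ne w'$, direct calculation shows
that $b_wb_{w'}b_{w+w'}$ is trivial if $f(w,w')=1$, and generates $R_0$ if $f(w,w')=0$. So the
$b_w$ generate $R$. Also, $B$ is the only $Sp(W_0)$-invariant complement to $R_0$ in $R_1$, and
hence consists of $1$ and the $b_w$ for $0\ne w\in W_0$.

By Witt's theorem, each nondegenerate plane $W_i\le W$ arises in this way from a root $U_i$, and
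$[Q_i,Q_i]=P$. For each $w$, choose an involution $u_w\in S$ which induces $b_w$. By
\eqref{e:coset}, $u_w\in Q_i$ whenever $w\in W_i$. So $[u_w,u_{w'}]\in P$ if $f(w,w')=1$. If
$f(w,w')=0$, choose $w_1$ with $f(w,w_1)=f(w',w_1)=1$, and set $w_2=w'+w_1$. Then
$f(w,w_2)=f(w_1,w_2)=1$ and $u_{w'}\in u_{w_1}u_{w_2}H$, so again $[u_w,u_{w'}]\in P$. Thus the
group $N$ generated by all of these $Q_i$ has $[N,N]=P$, and \eqref{e:N} holds with
$Z_N=P\oplus A'$.

\smallskip
\textbf{Step 3:} By \eqref{e:N}, $E=N/Z_N$ is elementary abelian of order $2|W_N|^2$, and so has
odd dimension. The group generated by $X_0$ and the $X_i$ centralizes $Z_N$. Let $X$ be the group
it induces on $E$. The image of $X_0$ is generated by an involution $\alpha$, with
$[E,\alpha]=H/Z_N$. By Lemma \ref{l:wc}, $X$ is generated by conjugates of $\alpha$, and
$\gen\alpha$ is weakly closed in a Sylow $2$-subgroup. So $X=O(X)\gen\alpha$ by Glauberman's
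$Z^*$-theorem \cite{Gl}.

Each $U_i$ is conjugate to $H$ under $\gen{X_0,X_i}$, so $[E,X]=E$. The direct summand
$C=C_E(O(X))$ of $E$ thus satisfies $[C,\alpha]=C$. Hence $C=0$, and in particular $C_E(X)=0$.

On the other hand, compose the commutator map $E\times E\to Z_N$ with a projection of $Z_N$ onto
$P\cong\F_2$. This gives an $X$-invariant alternating form on $E$. Its radical $E_0$ is nonzero
since $\dim E$ is odd, and meets $H/Z_N$ trivially since $W_N$ is nondegenerate. So
$[E_0,\alpha]\le E_0\cap[E,\alpha]=0$. Since $E_0$ is $X$-invariant, it is centralized by $X$, a
contradiction.
\end{proof}

\section{The realizable representations}\label{s:proofs}

\begin{Thm}\label{t:main}
Assume Hypotheses \ref{h:1}, and assume that $A$ is a simple $\F_p\Gamma$-module. Then $A$ and
$\Gamma$ have the form described in Theorem \ref{ThA}.
\end{Thm}

\begin{proof}
Otherwise, Propositions \ref{p:spq} and \ref{p:spn} both apply, and they contradict each other.
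\end{proof}

\begin{Prop}\label{p:examples}
For each pair $(K,V)$ in Table \ref{tbl}, there is a fusion system $\calf$ which satisfies
Hypotheses \ref{h:1} with $A=V$ and $K\nsg\Gamma$. Except in the last row, $\calf$ can be taken to
be the $p$-fusion system of the simple group $\widehat G$ in the last column.
\end{Prop}

\begin{proof}
For the last row, we use the Henke--Shpectorov systems \cite[Theorem 1.1]{GPSvB}. They have
$O_3(\calf)=1$, and $A$ is the unique abelian subgroup of maximal order in $S$.

In the other rows, $\widehat G$ has no nontrivial strongly closed abelian $p$-subgroup
\cite{Go,FF}. So it suffices to find $A$, self-centralizing and weakly closed, with the right
automizer. In the first seven rows, we take the unipotent radical of the appropriate maximal
parabolic subgroup. Such a subgroup always has these two properties.

When $\widehat G$ is sporadic, we take the largest normal $p$-subgroup of one of the maximal
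subgroups
\begin{gather*}
2^4{:}A_7,\quad 2^6{:}3\Sigma_6,\quad 2^{10}{:}M_{22},\quad 2^{10}{:}M_{22}{:}2,\quad
2^{11}.M_{23},\quad 2^{11}{:}M_{24},\\
3^5{:}M_{11},\quad 3^5{:}(2\times M_{11}),\quad 3^6{:}2M_{12}
\end{gather*}
of index prime to $p$ \cite{Atlas}. When $p=3$ and $\widehat G$ is defined over $\F_4$, we take the
split maximal torus. In these cases, $A$ is normal and self-centralizing in a Sylow $p$-subgroup
$S$. Except for $M_{23}$ and $M_{24}$, its automizer contains no offender \cite{MS2}, so $A$ is
weakly closed by \cite[Proposition 2.2(a)]{O}. In each of $M_{23}$ and $M_{24}$, the group $S$ has
just two subgroups isomorphic to $A$, and their automizers are not isomorphic.

It remains to treat $\widehat G=P\Omega_n(3)$, for $n\ge5$ and the form with orthonormal basis
$e_1,\dots,e_n$. Let $A$ be the image of the group of diagonal matrices in $\Omega_n(3)$. It is
self-centralizing and is the heart of the permutation module. Its normalizer is the monomial
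subgroup. Suppose that a conjugate of $A$, defined by another orthonormal basis $f_1,\dots,f_n$,
lies in this normalizer. Suppose also that $f_1$ is not one of the $\pm e_i$.

For each $t>1$, the involution whose $(-1)$-eigenspace is the anisotropic plane $\gen{f_1,f_t}$ is
then monomial and not diagonal. This plane must have the form $\gen{e_i\pm e_j,\,e_k\pm e_l}$ with
$i,j,k,l$ distinct, and its unit vectors have support $\{i,j,k,l\}$. So all of the $f_t$ have the
same support of size $4$, which is impossible. Thus $A$ is the only conjugate of itself in its
normalizer. Hence that normalizer contains a Sylow $2$-subgroup, and $A$ is weakly closed in it.
\end{proof}

\begin{Cor}\label{c:qs}
Theorem \ref{ThB} holds.
\end{Cor}

\begin{proof}
Let $\calf$ realize $(\Gamma,A)$. If $A$ is not weakly closed, then $\Gamma$ contains an offender
by \cite[Proposition 2.2(a)]{O}, and Theorem \ref{t:FF}(b) applies.

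If $A$ is weakly closed, consider the normal subgroup $K_1\times\dots\times K_s$ given by Theorem
\ref{t:main}. It either contains $K$ or centralizes $K$. If it centralizes $K$, then it is cyclic
by Schur's lemma, which forces $|A|=4$ and is impossible. So it contains $K$. Since $K$ is
irreducible on $A$, we get $s=1$, and $K_1=K$ by inspection of the table.
\end{proof}

\appendix
\section{Some theorems on small modules}\label{s:app}

We state here, for $p=2$ and $3$, the parts of the published classifications which were used
above. Let $V$ be a finite $\F_p$-vector space, and let $1\ne B\le GL(V)$ be an elementary abelian
$p$-group. Then $B$ is an \emph{offender} if $|V/C_V(B)|\le|B|$. It is a \emph{strong offender} if
in addition $C_V(b)=C_V(B)$ for all $b\in B^\#$. It is \emph{nearly quadratic} if $[V,B,B,B]=0$,
and $[v,B]+C_V(B)=[V,B]+C_V(B)$ for each $v$ outside $[V,B]+C_V(B)$.

\begin{Thm}[{\cite[Theorems 1, 2, and 3.2]{MS2}}]\label{t:FF}
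Let $G\le GL(V)$ be irreducible.
\begin{enuma}
\item Assume that $G$ is generated by strong offenders. Then $V$ is a natural module for
$G=SL_n(r)$ or $Sp_{2n}(r)$; or $p=2$ and $V$ is a natural module for $O^\pm_{2n}(2)$ or
$\Sigma_n$; or $(G,|V|)$ is $(A_6,2^4)$, $(A_7,2^4)$, or $(3A_6,2^6)$.
\item Assume that $G$ contains an offender and an irreducible quasisimple normal subgroup $K$.
Then $(K,V)$ is in Table \ref{tbl}, or $V$ is a natural module for $Sp_{2n}(r)$ or $SU_n(r)$, the
spin module for $\Spin_7(r)$, or (if $p=2$) the $6$-dimensional module for $G_2(r)'$.
\end{enuma}
\end{Thm}

\begin{Thm}[{\cite[Theorem 2]{MS1}}]\label{t:NQ}
Let $G\le GL(V)$ be irreducible, and generated by elementary abelian $p$-subgroups which are
nearly quadratic but not quadratic. Then one of the following holds.
\begin{enuma}
\item $p=3$, and either $G=(C_2\wr\Sigma_n)'$ acts on $\F_3^n$ for some $n\ge3$, or
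$G=C_{13}\rtimes C_3$ acts on $\F_{27}$.
\item $p=2$, and $G$ is $SL_n(2)\wr\Sigma_t$ for some $n\ge3$, or the normal closure of $\Sigma_t$
in $SL_2(2)\wr\Sigma_t$, acting on a sum of $t\ge2$ natural modules.
\item $p=2$, and either $V=\F_4^n$ and $SL_n(4)\nsg G$, or $V=\F_4^3$ and $G=3\Sigma_6$.
\item $G$ is $SL_\ell(r)\circ SL_n(r)$ for some $\ell,n\ge2$, or (if $p=2$) $SL_n(2)\wr C_2$ for
some $n\ge3$, acting on the tensor product of two natural modules.
\item $F^*(G)=KZ(G)$, where $K$ is quasisimple and irreducible on $V$, and $G$ centralizes
$\End_K(V)$.
\end{enuma}
\end{Thm}

The last result is the classification of 2F-modules, with the entries in its tables sorted
according to their invariant forms.

\begin{Thm}[\cite{GM1,GM2,GLM}]\label{t:2F}
Let $K\le GL(V)$ be quasisimple and irreducible, and set $k=\End_K(V)$ and $r=|k|$. Let
$1\ne B\le GL_k(V)$ be an elementary abelian $p$-group which normalizes $K$ and satisfies
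$|V/C_V(B)|\le|B|^2$. Assume that $(K,V)$ is not in Table \ref{tbl}. Then $V$ is the Golay module
for $M_{23}$, or $V$ is self-dual as an $\F_pK$-module.

If in addition $K$ preserves a nondegenerate $k$-bilinear form, alternating when $p=2$ and
symmetric when $p=3$, then one of the following holds. Dimensions are over $k$.
\begin{enuma}
\item $p=2$, $B\le K=Sp_{2n}(r)$, $n\ge2$, $(n,r)\ne(2,2)$, and $V$ is the natural module.
\item $p=2$, $B\le K=Sz(r)$, and $\dim V=4$.
\item $KB\le G_2(r)$, acting on the module of dimension $6$ (if $p=2$) or $7$ (if $p=3$). This
includes $K=G_2(2)'$ and $K=J_2<G_2(4)$.
\item $V$ is the restriction of a half-spin module for $\Spin_8^+(r)$, $B\le K$, and $K$ is one of
the following: $\Spin_7(r)$; $\Spin_8^-(\sqrt r)$; $A_9$ with $r=2$, embedded in $\Omega_8^+(2)$
via the heart of its permutation module; or $2A_9$ or $2Sp_6(2)$ with $r=3$, both contained in
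$\Spin_7(3)$.
\item $\dim V\ge10$, $|KB/K|\le2$, and $\dim[V,x]\ge3$ for each $x\in K$ of order $p$.
\end{enuma}
\end{Thm}

Case (e) collects all of the remaining entries, and the bound on $\dim[V,x]$ is checked as
follows. One entry is the $10$-dimensional $\F_2M_{12}$-module, where the bound is given in the
proof of \cite[Theorem 3.3]{O}. The others are modules for groups of Lie type in characteristic
$p$: spin modules of dimension $16$ and $32$, sections of exterior powers of $6$-dimensional
modules, the twisted tensor square for $Sp_4(r^2)$, and the smallest module for $F_4(r)$. For
these, $\dim[V,x]$ is at least its minimum over the root elements of the algebraic group, and
that minimum is at least $4$.

\begin{thebibliography}{GPSvB}

\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar, and B. Oliver, Fusion systems in algebra and
topology, Cambridge Univ. Press (2011)

\bibitem[Atl]{Atlas} J. Conway, R. Curtis, S. Norton, R. Parker, and R. Wilson, Atlas of finite
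groups, Oxford Univ. Press (1985)

\bibitem[COS]{COS} D. Craven, B. Oliver, and J. Semeraro, Reduced fusion systems over $p$-groups
with abelian subgroup of index $p$: II, Adv. Math. 322 (2017)

\bibitem[FF]{FF} R. Flores and R. Foote, Strongly closed subgroups of finite groups, Adv. Math.
222 (2009)

\bibitem[Gl]{Gl} G. Glauberman, Central elements in core-free groups, J. Algebra 4 (1966)

\bibitem[Go]{Go} D. Goldschmidt, 2-fusion in finite groups, Ann. of Math. 99 (1974)

\bibitem[GPSvB]{GPSvB} V. Grazian, C. Parker, J. Semeraro, and M. van Beek, Fusion systems related
to polynomial representations of $SL_2(q)$, arXiv:2502.20873

\bibitem[GLM]{GLM} R. Guralnick, R. Lawther, and G. Malle, The 2F-modules for nearly simple groups,
J. Algebra 307 (2007)

\bibitem[GM1]{GM1} R. Guralnick and G. Malle, Classification of 2F-modules, I, J. Algebra 257 (2002)

\bibitem[GM2]{GM2} R. Guralnick and G. Malle, Classification of 2F-modules, II, in: Finite groups
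2003, de Gruyter (2004)

\bibitem[HS]{HS} E. Henke and E. Salati, Large subgroups of fusion systems and localities,
arXiv:2603.29607

\bibitem[He]{He} C. Hering, On shears of translation planes, Abh. Math. Sem. Univ. Hamburg 37 (1972)

\bibitem[L\"u]{Lu} H. L\"uneburg, Translation planes, Springer (1980)

\bibitem[Mc]{Mc} J. McLaughlin, Some subgroups of $SL_n(\F_2)$, Illinois J. Math. 13 (1969)

\bibitem[MS1]{MS1} U. Meierfrankenfeld and B. Stellmacher, Nearly quadratic modules, J. Algebra 319
(2008)

\bibitem[MS2]{MS2} U. Meierfrankenfeld and B. Stellmacher, The general FF-module theorem, J. Algebra
351 (2012)

\bibitem[MSS]{MSS} U. Meierfrankenfeld, B. Stellmacher, and G. Stroth, The local structure theorem
for finite groups with a large $p$-subgroup, Mem. Amer. Math. Soc. 242 (2016)

\bibitem[O]{O} B. Oliver, Nonrealizability of certain representations in fusion systems, arXiv
preprint (2022)

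\bibitem[Os1]{Os1} T. Ostrom, Linear transformations and collineations of translation planes,
J. Algebra 14 (1970)

\bibitem[Os2]{Os2} T. Ostrom, Elations in finite translation planes of characteristic 3, Abh. Math.
Sem. Univ. Hamburg 41 (1974)

\bibitem[Ti]{Ti} F. Timmesfeld, Groups with weakly closed TI-subgroups, Math. Z. 143 (1975)

\end{thebibliography}
\end{document}
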